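# Three Rooted Trees on a Point Set with Prescribed Roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a forest of rooted trees and a point set in general position, can the forest be drawn on the points with straight, non-crossing edges so that each root lands on a point prescribed for it? For one or two trees this is always possible, even with no more points than vertices. Kaneko and Kano conjectured in 1999 that the same holds for three trees.

We disprove this conjecture. For every $n\ge 25$ there is an $n$-vertex forest, made of a subdivided claw and two single edges, that has no such drawing on a suitable set of $\lceil 7n/6\rceil-5$ points. We also show that this is the worst case up to an additive constant: any three rooted trees with $n$ vertices in total can be drawn on any $\lceil 7n/6\rceil$ points in general position, wherever the roots are prescribed.

## 1. Introduction

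Let $F$ be a forest with $n$ vertices whose components $T_1,\dots,T_k$ are rooted. Let $S$ be a set of at least $n$ points in general position (no three on a line), and let $p_1,\dots,p_k\in S$ be distinct. An *embedding* maps the vertices of $F$ injectively to $S$, with the root of $T_i$ at $p_i$, so that the edges, drawn as segments, do not cross.

Perles asked whether an embedding always exists when $k=1$ and $|S|=n$. Pach and Törőcsik [9] gave a partial answer, and Ikebe, Perles, Tamura and Tokunaga [5] proved that it does. Bose, McAllister and Snoeyink [2] found an optimal algorithm. Kaneko and Kano [6] extended the theorem to $k=2$. They also showed that it fails for $k=4$, and conjectured that it holds for $k=3$ (see also their survey [7]). We show that it fails for $k=3$, even when linearly many extra points are available.

**Theorem 1.** *For every $n\ge 25$ there are an $n$-vertex forest of three rooted trees and a set of $\lceil 7n/6\rceil-5$ points in general position, three of them prescribed, that admit no embedding. One tree is a subdivision of $K_{1,3}$ and the other two are single edges.*

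Deleting non-prescribed points gives a counterexample with $|S|=n$ for every $n\ge25$. It is then natural to ask how many points make the conjecture true.

**Theorem 2.** *Every $n$-vertex forest of three rooted trees has an embedding on every set of at least $7n/6$ points in general position, for every choice of the three prescribed points.*

These results belong to the study of point-set embeddings. Without prescribed vertices, every outerplanar graph can be drawn on every general-position point set of its size [4]. With prescribed roots, any number of trees of equal size can be embedded, by combining [5] with equitable convex subdivisions [1]. Embeddings in which each vertex has a list of allowed points were recently studied by Depian et al. [3]. Whether a tree can need more points than it has vertices has also been studied for L-shaped edges [8]. For three rooted trees, Theorems 1 and 2 give the following answer.

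**Corollary 1.** *Let $f(n)$ be the least number of points in general position that guarantees an embedding of any three rooted trees with $n$ vertices in total. For $n\ge25$,*
$$\lceil 7n/6\rceil-4\le f(n)\le\lceil 7n/6\rceil .$$

**Paper organization.** Section 2 collects notation and known tools, and Section 3 outlines both proofs. Section 4 treats the instances that yield to simple convex partitions. Section 5 proves Theorem 2. Section 6 proves Theorem 1 and can be read independently. Section 7 lists open problems.

## 2. Preliminaries

An *instance* consists of $F$, $S$ and the prescribed points. We write $|T|$ for the number of vertices of a tree $T$, and put $n_i=|T_i|$ and $e=|S|-n$. The instance is *tight* if $e=0$. Any instance can be made tight by attaching $e$ new leaves to $F$, and these can be erased after embedding. Points that are not prescribed are *free*. We write $\mathrm{CH}(S)$ for the convex hull of $S$ and call its vertices *extreme*. All wedges are angular regions, and they may be non-convex.

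**Theorem 3 ([5], [6]).** *Every instance with one or two trees has an embedding.*

The next tool comes from the work on Perles's problem [5, 9]. We include its short proof.

**Lemma 1.** *Let $x,y$ be distinct vertices of a tree $T$, let $|S|=|T|$, and let $pq$ be an edge of $\mathrm{CH}(S)$. Then $T$ can be drawn on $S$ without crossings with $x$ at $p$ and $y$ at $q$.*

*Proof.* We use induction, the case $|T|=2$ being trivial. Suppose $y$ is not a leaf. Split $T$ into two smaller trees sharing only $y$, and let $T'$ be the one containing $x$. Sort $S\setminus\{q\}$ around $q$, starting from $p$. Draw $T'$ on $q$ and the first $|T'|-1$ points by induction, and the other tree on $q$ and the remaining points by Theorem 3. The case where $x$ is not a leaf is symmetric.

If both are leaves, let $q'$ be the point following $q$ in the radial order around $p$. The line $pq'$ separates $q$ from the other points. Draw $T-y$ on $S\setminus\{q\}$ with the neighbor of $y$ at $q'$, and add the edge $qq'$. ∎

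**Weights.** Consider a tight instance with a distinguished tree $T$ whose root $r$ is prescribed to $p$. Give each free point weight $1$ and each prescribed point $p_i\ne p$ weight $1-n_i\le0$. Denote the total weight of a set by $w$. A set of weight $\beta$ has exactly $\beta$ more points than are needed by the trees rooted in it. In particular, $w(S\setminus\{p\})=|T|-1$. We will use the following fact.

**(W)** If points are added one by one to a set of weight less than $\beta$ until the weight is at least $\beta$, then the final weight is exactly $\beta$ and the last point added is free.

**Branches and trunks.** For a vertex $v$ of $T$, let $T(v)$ be the subtree formed by $v$ and its descendants. The *branches* at $v$ are the subtrees $T(v')$, where $v'$ is a child of $v$. A *trunk* at $v$ is obtained from $T$ by deleting some branches at $v$. Its *load* is its number of vertices other than $r$ and $v$. The smallest possible load is denoted by $a(v)$. Thus $a(r)=0$, and $a(v)=|T|-|T(v)|-1$ for $v\neq r$.

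**Lemma 2.** *Let $B$ be a largest branch at $v$, let $\beta=|B|$, and let $a(v)<h\le|T|-1-\beta$. Among the trunks at $v$ that avoid $B$ and have load at most $h-1$, every inclusion-maximal one has load at least $h-\beta$.*

*Proof.* If the trunk misses a second branch, adding that branch raises the load to at least $h$, and raises it by at most $\beta$. Otherwise the load is at least $|T|-2-\beta\ge h-1$. ∎

## 3. Approach overview

For Theorem 2, we cut the forest into pieces and the point set into parts whose convex hulls do not overlap. Each piece is drawn on its part with one or two vertices at chosen hull points. The pieces are then glued at a shared point, or by an edge that avoids all the hulls. The device of cutting a tree into three pieces at one vertex is taken from Ikebe et al. [5]. Here it must also keep the other roots out of the part in which two vertices of the same tree are fixed.

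We first reduce to the situation in which every halfplane that isolates $p_1$ has too few points for $T_1$. The lines $p_1p_2$ and $p_1p_3$ bound two opposite wedges, swept by the lines through $p_1$ that have $p_2$ and $p_3$ on the same side. If both wedges contain at most $e$ points, we can afford to empty either one, and one of the two resulting instances is solvable. If one of them contains more than $e$ points, a counting argument shows that $e\ge n/6$ leaves enough freedom to cut $T_1$.

For Theorem 1, we put the free points on a circle and the three roots very close to its center. The three edges leaving the roots must then reach the circle near each other. The positions of the roots restrict where this can happen, and in each allowed place the large tree does not fit.

## 4. Embeddings from convex partitions

**Lemma 3.** *A tight instance with at most three trees has an embedding if some prescribed point is extreme.*

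*Proof.* We use induction on $n$. By Theorem 3 we may assume that there are three trees. Let $T$ be any tree whose root $r$ is prescribed to an extreme point $p$. Say that $p$ *sees* $q$ if the segment $pq$ meets $\mathrm{CH}(S\setminus\{p\})$ only in $q$.

**Case 1.** *$T$ is a single vertex.* Apply Theorem 3 to $S\setminus\{p\}$.

**Case 2.** *$r$ has degree at least two.* Split $T$ into smaller trees $T'$ and $T''$ sharing only $r$. By (W), the radial order around $p$ has a prefix of weight $|T'|-1$. The prefix and its complement, each together with $p$, form smaller tight instances. In both, $p$ is extreme, and their hulls meet only in $p$.

**Case 3.** *$r$ is a leaf and $p$ sees a free point $q$.* Delete $r$ and $p$, prescribe the neighbor of $r$ to the extreme point $q$, and apply induction.

Suppose that none of these cases applies to any extreme prescribed point. An extreme point sees its two hull neighbors, so $\mathrm{CH}(S)$ must be the triangle $p_1p_2p_3$. As $T_1$ has an edge, there is a free point. The first free point around $p_2$, starting from $p_1$, is seen by $p_1$, a contradiction. ∎

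An *$i$-halfplane* is a halfplane whose boundary misses $S$ and which contains $p_i$ but no other prescribed point.

**Lemma 4.** *If an instance with three trees has no embedding, then after renumbering the trees the following holds.*

**(∗)** *Every $1$-halfplane contains fewer than $n_1$ points of $S$. For $i=2,3$, every $i$-halfplane contains more than $n_i+e$ points.*

*Proof.* Any two $i$-halfplanes are connected by a motion whose boundary passes free points one at a time and passes no prescribed point. Hence their point counts form an interval of integers. If this interval meets $[n_i,n_i+e]$, we apply Theorem 3 on both sides of a line. So the interval lies either below $n_i$ or above $n_i+e$.

The first alternative cannot hold for two indices, say $1$ and $2$. Indeed, a generic line through $p_3$ separating $p_1$ from $p_2$ would give $|S|-1<n_1+n_2$.

It remains to exclude that the second alternative holds for all three indices. Let $W$ be the open convex wedge at $p_3$ between the rays to $p_1$ and $p_2$. Perturbing the line $p_3p_1$ gives a $3$-halfplane that avoids $p_1$, $p_2$ and $W\cap S$. So $|W\cap S|+2<n_1+n_2$. Choose a generic ray from $p_3$ in $W$ that leaves at most $n_i-1$ points of $W$ on the side of $p_i$, for $i=1,2$.

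The line of this ray has more than $n_i$ points on the side of $p_i$. Give $T_i$ the first $n_i$ of them in radial order from the ray. They include $p_i$. The points left over lie in a third wedge at $p_3$, which we take minimal. This wedge is convex, since otherwise it would yield a $3$-halfplane with at most $n_3+e$ points. Give its points, including $p_3$, to $T_3$. The three sets have disjoint hulls, so Theorem 3 gives an embedding. ∎

## 5. Three rooted trees on $7n/6$ points

We first give two constructions for tight instances with a distinguished tree $T$, whose root $r$ is prescribed to $p$. They use the following setting, which we may always arrange by a rotation and a reflection.

A horizontal line $m$ passes through $p$. Its open ray to the right of $p$ is the *slit*. Let $X$ and $Y$ be the sets of points of $S$ below and above $m$, and assume that all points of $X$ are free. List them as $x_1,\dots,x_h$ clockwise around $p$, starting from the slit. Non-horizontal lines are directed upwards, and "left" and "right" are meant strictly. For $0\le d<h$, put
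$$E_d=\{x_{d+1},\dots,x_h\},\qquad Z_d=\{y\in Y: y\text{ is right of the line }x_{d+1}p\}.$$
The set $Z_d$ shrinks as $d$ grows.

To *roll* a line around $E_d$, start with the line $x_{d+1}p$. Rotate it counterclockwise until it is horizontal, keeping it tangent to $\mathrm{CH}(E_d)$ with the hull on its left. The pivot is never above $m$. Hence $p$ is right of the line throughout the interior of the motion. Moreover, the points of $Y\setminus Z_d$ all pass from left to right, one at a time, and never return. The same holds if a point of $m$ to the left of $p$ is added to $E_d$.

**Lemma 5.** *Let $\ell$ be a non-horizontal line through $q\in E_d$ and no other point of $X$. Suppose that $E_d\setminus\{q\}$ is left of $\ell$ and $p$ is not left of $\ell$. Then $X\setminus\{q\}$ has a partition $X'\cup X''$ with $|X'|=d$ such that:*

1. *$X'$ is right of the line $qp$, $X''$ is left of $\ell$, and all points of $X''\setminus E_d$ are lower than $q$.*
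2. *Let $\Gamma$ be the convex hull of $q$, $X''$, and all points of the plane on or above $m$ that are not right of $\ell$. Then $\Gamma$ meets $\mathrm{CH}(X'\cup\{q\})$ only in $q$. If $p\notin\ell$, it also meets $\mathrm{CH}(X'\cup\{p,q\})$ only in $q$.*

*Proof.* Measure angles at $q$ clockwise from the direction of $p$. The upward direction of $\ell$ has angle $2\pi-\theta$ with $0\le\theta<\pi$. So the left side of $\ell$ corresponds to the interval $(\pi-\theta,2\pi-\theta)$.

The points $x_1,\dots,x_d$ have angles in $(0,\pi)$. Let $X'$ consist of the $d$ points of $X\setminus\{q\}$ with the smallest angles. Let $\alpha<\pi$ be the largest of these angles, with $\alpha=0$ if $d=0$. The points of $X$ right of $\ell$ are among $x_1,\dots,x_d$, so they are exactly the points with angles in $(0,\pi-\theta)$, and they all belong to $X'$. A point of $X''\setminus E_d$ has its angle in $(\pi-\theta,\pi)$, which is a downward direction. This proves (1).

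The points on or above $m$ that are not right of $\ell$ have angles in $(\pi,2\pi-\theta]$. Thus $\Gamma\setminus\{q\}$ lies in the convex cone of angles $(\max\{\alpha,\pi-\theta\},2\pi-\theta]$. This proves (2). ∎

In the first construction, the set $Z_d$ is covered by one branch.

**Lemma 6.** *Suppose that there are at most three trees and that $m\cap S=\{p\}$. Let $B$ be a branch of size $\beta$ at a vertex $v$, and let $T'$ be a trunk at $v$ that avoids $B$ and has load $d<h$. If*
$$w(Z_d)<\beta\le w(Y),$$
*then there is an embedding that avoids the slit.*

*Proof.* Let $T''$ consist of $v$ and the branches at $v$ that are neither $B$ nor in $T'$.

Suppose first that $v=r$. Rotate the ray from $p$ opposite to $x_{d+1}$ counterclockwise, until the points of $Y$ between it and the slit have weight $\beta$. This is possible by (W). These points, the points $x_1,\dots,x_d$, and the remaining points lie in three convex wedges at $p$. The wedges meet only in $p$ and avoid the slit. By Lemma 3, draw in them $B$ together with $r$, then $T'$, then $T''$, each along with the other trees rooted in its wedge.

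Now let $v\ne r$. Roll a line $\ell$ around $E_d$, and stop when the set $S_B$ of points of $Y$ on or right of $\ell$ first has weight $\beta$. By (W), $\ell$ then passes through a free point $c\in Y$ and a point $q\in E_d$. Apply Lemma 5, and put
$$S'=X'\cup\{p,q\},\qquad S''=\{q\}\cup X''\cup(Y\setminus S_B).$$
The segment $pq$ is an edge of $\mathrm{CH}(S')$, so Lemma 1 draws $T'$ on $S'$ with $r$ at $p$ and $v$ at $q$. By Lemma 3, draw $B$ on $S_B$ with its root at $c$, and $T''$ on $S''$ with $v$ at $q$, each along with the other trees rooted in its set. Add the edge $qc$.

The sets $S'$ and $S_B$ are separated by $m$. The hulls of $S_B$ and $S''$ lie on opposite sides of $\ell$, and meet $\ell$ only in $c$ and $q$, respectively. Finally, $S''$ and the edge $qc$ lie in $\Gamma$, which meets $\mathrm{CH}(S')$ only in $q$. So there is no crossing. Only $qc$ and the edges on $S''$ can cross $m$, and they do so to the left of $p$. ∎

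In the second construction, $Z_d$ is covered by the piece of $T$ that contains the root.

**Lemma 7.** *Suppose that there is exactly one tree $T_o$ besides $T$, that $|T_o|=k+1$, and that its root is prescribed to a point $o\in m$ left of $p$. Let $v\neq r$. Let $T(v)$ be the union of two trees $T',T''$ sharing only $v$, where $|T'|=d+1$ and $d<h-k$. If*
$$|Z_d|<a(v)\le|Y|,$$
*then there is an embedding that avoids the slit.*

*Proof.* Put $a=a(v)$ and $A=T-T(v)$, so that $|A|=a+1$. Roll a line around $E_d\cup\{o\}$. Stop at a position $t$ that contains only one point of $S$, its pivot, and has exactly $a$ points of $Y$ on its right. Call the set of these points $Y_A$.

If the parent of $v$ is $r$, let $c=p$. Otherwise let $c$ be the first point of $Y_A$ in the clockwise order around $p$, starting from $o$. By Theorem 3 or Lemma 1, $A$ can be drawn on $Y_A\cup\{p\}$ with $r$ at $p$ and the parent of $v$ at $c$.

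If $c\ne p$, then $c$ is left of the line $x_{d+1}p$, because $|Z_d|<a$. Hence, in either case, every segment from $c$ to a point of $E_d$ meets $m$ at or left of $p$, and meets $\mathrm{CH}(Y_A\cup\{p\})$ only in $c$. Choose $q\in E_d$ so that $qc$ meets $m$ as far to the right as possible, and let $\ell$ be the line $qc$.

**Case 1.** *$\ell$ meets $m$ to the right of $t$.* Apply Lemma 5 to $\ell$. By Theorem 3, draw $T'$ on $X'\cup\{q\}$, and draw $T''$ and $T_o$ on
$$S''=\{q,o\}\cup X''\cup(Y\setminus Y_A),$$
in both cases with $v$ at $q$. Draw $A$ as above and add the edge $qc$.

The point $q$ is not right of $t$, so below $q$ the line $\ell$ is left of $t$. By Lemma 5(1), no point of $S''$ is right of $t$. Therefore $\mathrm{CH}(S'')$ avoids the drawing of $A$, the slit, and the part of $qc$ on or above $m$.

The part of $\mathrm{CH}(S'')$ below $m$ lies in the hull of $q$, $X''$, and points of $m$ left of $\ell$. It therefore meets $qc$ only in $q$. By Lemma 5(2), it also meets the drawing of $T'$ only in $q$. That drawing lies below $m$ and, apart from $q$, right of the line $qp$. So it crosses neither $A$ nor $qc$.

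**Case 2.** *Case 1 does not hold.* Then the pivot of $t$ is $o$, since a pivot in $E_d$ would be joined to $c$ by a segment meeting $m$ right of $t$. Thus $E_d$ is left of $t$, and every segment from $c$ to $E_d$ meets $m$ left of $o$. In particular, $c\ne p$.

Let $K$ consist of the first $k$ points of $X$ clockwise around $o$, starting from the direction of $p$. Put $X^*=X\setminus K$. Let $E^*$ consist of the last $h-k-d$ points of $X^*$ around $p$, and note that $E^*\subseteq E_d$. Roll a line around $E^*$ alone, and stop as before. This gives a line $t^*$ with pivot $q^*\in E^*$, a set $Y_A^*$ of $a$ points on its right, and the first point $c^*$ of $Y_A^*$.

We claim that $q^*c^*$ meets $m$ left of $o$. This is clear if $c^*=c$, and also if $c^*$ is left of $t$. Otherwise $c^*\in Y_A\setminus\{c\}$, so $c$ precedes $c^*$ and $c\notin Y_A^*$. As $|Y_A|=|Y_A^*|$, there is a point $y\in Y_A^*\setminus Y_A$. The lines $t$ and $t^*$ then cross at a point $z$ whose height is between those of $y$ and $c$. Since $q^*$ is left of $t$, the point $y$ lies between the two lines below $z$, and $c$ lies between them above $z$. As $p$ is right of both lines, $y$ is left of the line $pz$ and $c$ is right of it. So $y$ precedes $c$, and hence $c^*$. This contradicts the choice of $c^*$ and proves the claim.

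Apply Lemma 5 to $X^*$, $E^*$ and $t^*$. Draw

- $A$ on $Y_A^*\cup\{p\}$, with the parent of $v$ at $c^*$;
- $T'$ on $X'\cup\{q^*\}$ and $T''$ on $\{q^*\}\cup X''\cup(Y\setminus Y_A^*)$, with $v$ at $q^*$;
- $T_o$ on $K\cup\{o\}$.

Add the edge $q^*c^*$. Apart from $q^*$, the drawing of $T''$ is left of $t^*$, while $A$, the new edge and the slit are right of $t^*$. The tree $T'$ is separated from the rest of $T$ as in Case 1.

It remains to check $T_o$. By the claim, both $q^*c^*$ and $t^*$ meet $m$ left of $o$. So, apart from $p$, the part of the drawing of $T$ on or below $m$ lies in the hull of $X^*$ and points of $m$ left of $o$. A line through $o$ separates this hull from $K$. ∎

We now return to an instance with three trees and $n+e$ points that satisfies (∗). Write $p=p_1$ and let $r$ be the root of $T_1$. The lines $pp_2$ and $pp_3$ cut the plane into four open wedges:

- $V$ lies between the rays $pp_2$ and $pp_3$;
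- $H$ is opposite to $V$;
- for $i=2,3$, $D_i$ is the wedge other than $V$ that is bounded by the ray $pp_i$.

We use the same letters for the sets of points of $S$ in these wedges, and assume that $|D_2|\ge|D_3|$.

**Lemma 8.** *If $|D_2|\le e$, there is an embedding.*

*Proof.* Put $k_i=n_i-1$. A slight rotation of the line $pp_2$ about $p$ has $\{p_2\}\cup D_2\cup H$ on one side and $\{p_3\}\cup D_3\cup V$ on the other. By (∗), $|H|\ge k_2$ and $|V|\ge k_3$. Symmetrically, $|H|\ge k_3$ and $|V|\ge k_2$.

Obtain $T$ from $T_1$ by attaching $e-|D_2|$ leaves to $r$. Let $S_2=S\setminus D_2$. Obtain $S_3$ from $S$ by deleting $D_3$ and $|D_2|-|D_3|$ points of $D_2$. Both sets give tight instances for $T,T_2,T_3$.

Let $\{i,j\}=\{2,3\}$. The line $pp_j$ divides the free points of $S_i$ into two parts. One is $V$, and the other consists of $H$ and $|D_3|$ points of $D_j$. Call the larger part $P_i$ and the other $Q_i$, taking $P_i=V$ in case of a tie. Their sizes do not depend on $i$. Put $u=|Q_i|-k_2-k_3$, so that $|T|-1=|P_i|+u$.

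Let $K_i$ consist of $p_i$ and the $k_i$ points of $Q_i$ that are angularly next to it around $p$. These $k_i$ points all lie in $V$ or all lie in $H$, so $K_i$ spans a convex wedge at $p$. We reserve $K_i$ for $T_i$, and let $\mathcal I_i$ be the tight instance with trees $T,T_j$ on $S_i\setminus K_i$. In $\mathcal I_i$, we take for $m$ the line $pp_j$ or a very slight rotation of it, with the slit pointing away from $p_j$.

The slit and $\mathrm{CH}(K_i)$ lie in a common open wedge at $p$ containing no point of $\mathcal I_i$. Any edge of $\mathcal I_i$ that meets this wedge must cross the slit. It therefore suffices to embed $\mathcal I_2$ or $\mathcal I_3$ so as to avoid the slit.

**Case 1.** *$u\le0$.* Give $T_3$ the $k_3+u$ points of $Q_2\setminus K_2$, the point $p_3$, and the next $-u$ points of $P_2$ around $p$. These are $n_3$ consecutive points of $S$ around $p$. Their wedge is convex, since otherwise it would yield a $3$-halfplane with at most $n_3$ points. Give $T_2$ the set $K_2$, and give $T$ the point $p$ and the rest of $P_2$. The three hulls are disjoint, so Theorem 3 applies.

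**Case 2.** *$u\ge1$.* Let $v$ be a deepest vertex with $|T(v)|>u$. Let $B$ be a largest branch at $v$, and put $\beta=|B|$. Then $1\le\beta\le u$ and $a(v)<|P_i|$.

We first try $\mathcal I_2$, with $X=P_2$ and with $m$ rotated so that $p_3\in Y$. Here $w(Y)=u\ge\beta$. Lemma 2 gives a trunk that avoids $B$ and has load $d$ with $1\le|E_d|\le\beta$. If $w(Z_d)<\beta$, Lemma 6 finishes the proof.

So assume that $w(Z_d)\ge\beta$, and let $g$ be the line $x_{d+1}p$. We have $x_{d+1}\notin D_3$, since otherwise $Z_d$ would lie in the emptied wedge $D_2$. Thus $g$ runs through $V$ and $H$, and separates $\{p_2\}\cup D_2$ from $\{p_3\}\cup D_3$. The side of $p_2$ contains $Z_d$ and $K_2$, and the side of $p_3$ contains fewer than $\beta$ points of $P_2$. Passing from $S_2$ to $S_3$ only deletes points on the side of $p_3$ and adds points on the side of $p_2$. Hence:

**(∗∗)** At least $\beta+k_2$ points of $Q_3$ lie on the side of $g$ containing $p_2$. Fewer than $\beta$ points of $P_3$ lie on the side containing $p_3$.

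We now turn to $\mathcal I_3$, with $X=Q_3\setminus K_3$. Here $h=u+k_2\ge\beta+k_2$, and the slit is on the same side of $g$ as $p_3$. The set $K_3$ was removed from the slit end of $Q_3$, so by (∗∗) the last $\beta+k_2$ points of $X$ are on the side of $p_2$. Consequently, in this instance,
$$|Z_d|<\beta\qquad\text{for all } d \text{ with } u-\beta\le d<h.$$

**Case 2.1.** *$a(v)<\beta$.* Rotate $m$ so that $p_2\in Y$. Then $a(v)<h$, and
$$w(Y)=|P_3|-k_2\ge|Q_3|-k_2\ge u\ge\beta .$$
Lemma 2 gives a trunk that avoids $B$ and has load $d\in[h-\beta,h-1]$. Lemma 6 applies.

**Case 2.2.** *$a(v)\ge\beta$.* Then $v\ne r$. The branches at $v$ have total size at least $u$, and each has size at most $\beta$. So some of them have total size $d\in[u-\beta,u-1]$. Let $T'$ consist of these branches and $v$. We have $d<h-k_2$ and $|Z_d|<\beta\le a(v)<|P_3|$. Lemma 7 applies with $o=p_2$ and $Y=P_3$. ∎

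**Lemma 9.** *If $|D_2|>e$ and $e\ge n/6$, there is an embedding.*

*Proof.* Call a line through $p$ *admissible* if it runs through the wedges $D_2$ and $D_3$. Its *lower side* is the side containing $H$, and this side contains no prescribed point. For $i=2,3$, let $m_i$ be an admissible line very close to $pp_i$, with the slit pointing away from $p_i$. Its lower side has the point set $H\cup D_i$, and $H$ comes first in the order from the slit.

Put $h=|H|+|D_2|$. By (∗), $h\le n_1-2$. Let $v$ be a deepest vertex of $T_1$ with $|T_1(v)|\ge n_1-h$. Let $B$ be a largest branch at $v$, and put $\beta=|B|$. Then $a(v)<h$ and $1\le\beta\le n_1-1-h$. Take a maximal trunk of $T_1$ as in Lemma 2. Let $d_0\ge h-\beta$ be its load, and put
$$d=\min\{d_0+e,\;h-1\}.$$

**Case 1.** *$d\ge|H|$.* Obtain $T$ by attaching $e$ leaves to $v$, and add $d-d_0$ of them to the trunk. Use $m=m_2$ and $X=H\cup D_2$. Then $w(Y)=n_1-1+e-h\ge\beta$. Moreover, $x_{d+1}\in D_2$, so $Z_d\subseteq D_3$. If $|Z_d|<\beta$, Lemma 6 applies.

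Otherwise add $B$ to the trunk, which then has load $d+\beta\ge h$. The admissible line $x_{d+1}p$ has $d+|Z_d|$ points strictly on its lower side. So a slight rotation of it has more than $d+\beta$ points there, whereas $m_2$ has at most $d+\beta$. Rotating between the two, we find an admissible line through a free point $q$ with exactly $d+\beta$ points strictly on its lower side.

If $v\ne r$, draw the trunk by Lemma 1 on these points together with $p$ and $q$, placing $v$ at $q$. Draw everything else by Lemma 3 on $q$ and the points of the upper side. If $v=r$, rotate the line slightly so that $q$ moves to the upper side, and apply Lemma 3 to each side together with $p$.

**Case 2.** *$d<|H|$.* Since $|H|\le h-e-1$, we have $d=d_0+e$ and $h-d_0\ge2e+2$. The trunk misses a branch $B'\ne B$, since otherwise $d_0\ge n_1-2-\beta\ge h-1$. By maximality, every such branch has size at least $h-d_0>n/3$, and so does $B$. Hence $B$ and $B'$ are the only missing branches, and $h-d_0\le|B'|\le n/2\le3e$. It follows that
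$$|H|\le h-e-1\le d_0+2e-1\le2d-1,$$
$$n_1-1+e\le d+1+\beta+|B'|\le|H|+2\beta .$$

Obtain $T$ by attaching $e-1$ leaves to $v$ and one leaf to a vertex of $B$. Put the $e-1$ leaves into the trunk. The trunk now has load $d-1$, and the branch has size $\beta+1$.

For $i=2,3$, let $Z^{(i)}$ be the set $Z_{d-1}$ defined by $m=m_i$ and $X=H\cup D_i$. The set $Z^{(2)}$ extends from its slit over $D_3$ and $p_3$ into $V$. It ends opposite the $d$-th point of $H$, counted from the side of $D_3$. The set $Z^{(3)}$ is symmetric and contains $p_2$. Since $|H|\le2d-1$, the two sets are disjoint. They avoid $H$, and all points outside them other than $p$ are free. Therefore
$$w(Z^{(2)})+w(Z^{(3)})\le(n_1-1+e)-|H|\le2\beta .$$
One of the two weights is thus less than $\beta+1$. For both lines, $w(Y)\ge n_1-1+e-h\ge\beta+1$. So Lemma 6 applies to one of them. ∎

**Theorem 2.** *Every $n$-vertex forest of three rooted trees has an embedding on every set of at least $7n/6$ points in general position, for every choice of the three prescribed points.*

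*Proof.* Here $e\ge n/6$. By Lemma 4 we may assume (∗). Then Lemma 8 or Lemma 9 gives an embedding. ∎

## 6. Lower bound

**Theorem 1.** *For every $n\ge 25$ there are an $n$-vertex forest of three rooted trees and a set of $\lceil 7n/6\rceil-5$ points in general position, three of them prescribed, that admit no embedding. One tree is a subdivision of $K_{1,3}$ and the other two are single edges.*

*Proof.* Put
$$e=\lceil n/6\rceil-5,\qquad s=e+2,\qquad b_1=\lfloor(n-7)/2\rfloor,\qquad b_2=\lceil(n-7)/2\rceil .$$
Then $e\ge0$ and $n\ge6e+25$, so $b_1\ge3s+3$.

*The forest.* The tree $T_1$ consists of a path $r,c,v$, rooted at $r$, and two paths with $b_1$ and $b_2$ vertices. We call the latter the *legs*, and join one end of each to $v$. The trees $T_2$ and $T_3$ are single edges, with non-root ends $x_2$ and $x_3$.

*The points.* The free points lie on the unit circle, in five clusters. The cluster $C_\varphi$ lies within $1^\circ$ of the polar angle $\varphi^\circ$.

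| cluster | $C_0$ | $C_{90}$ | $C_{180}$ | $C_{220}$ | $C_{320}$ |
|---|---|---|---|---|---|
| size | $s$ | $b_1+b_2+e+2-4s$ | $s$ | $s+1$ | $s+1$ |

We choose the points of $C_0$ so that they strictly alternate with the antipodes of the points of $C_{180}$. Then no two free points are antipodal. Moreover, the diameter through any point of $C_0\cup C_{180}$ splits the other points of this union into parts of sizes $s$ and $s-1$.

Let $\Omega$ be a disk about the origin so small that it meets no chord between free points. Put $p_1$ at the origin. Put $p_2$ and $p_3$ in $\Omega$ at polar angles $160^\circ$ and $20^\circ$, keeping general position. There are $n+e$ points in total.

Suppose that an embedding exists, and identify vertices with their points. Exactly $e$ free points are unused. The chord $cv$ divides the circle into a longer open arc $\gamma$ and a shorter open arc $\gamma'$. The description of the point set is invariant under reflection in the vertical axis, with $T_2$ and $T_3$ exchanged. So we may assume that $\gamma$ runs clockwise from $c$ to $v$.

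Each leg lies entirely on $\gamma$ or entirely on $\gamma'$. Since $\Omega$ is on the same side of $cv$ as $\gamma$, both $x_2$ and $x_3$ lie on $\gamma$. We use repeatedly that two curves in the disk meet if their endpoints alternate on the circle.

**Claim 1.** *For $i=2,3$, no vertex of a leg lies on $\gamma$ between $c$ and $x_i$. Hence at most $e+1$ free points lie there.*

Otherwise the path from such a vertex to $v$ would meet the polygonal curve $c,p_1,p_i,x_i$. This is impossible, since the curve consists of two edges of the forest and a segment in $\Omega$.

**Claim 2.** *If the direction opposite to $p_i$ is reached from $c$ by a clockwise turn of less than $180^\circ$, then it is reached before $x_i$.*

Otherwise $c$ lies strictly inside the convex angle $p_ip_1x_i$, and the edge $p_ix_i$ crosses the radius $p_1c$.

The directions opposite to $p_2$ and $p_3$ are $340^\circ$ and $200^\circ$. If $c\in C_{90}$, Claim 2 places all of $C_0$ between $c$ and $x_2$. If $c\in C_0\cup C_{320}$, it places all of $C_{220}$ between $c$ and $x_3$. Both contradict Claim 1. Hence $c\in C_{180}\cup C_{220}$.

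The arc $\gamma'$ runs counterclockwise from $c$ for less than $180^\circ$. It misses $C_{90}$ and contains at most $s$ points of $C_0\cup C_{180}$. So it contains at most $3s+2<b_1$ free points. Therefore both legs lie on $\gamma$, and all free points on $\gamma'$ are unused.

It follows that $v\in C_{180}\cup C_{220}$ as well. Indeed, suppose not. If $c\in C_{180}$, then $C_{220}\subseteq\gamma'$. If $c\in C_{220}$, then by Claim 2 each of the other $e+2$ points of $C_{220}$ lies on $\gamma'$ or between $c$ and $x_3$, so it is unused or equal to $x_2$. In both cases more than $e$ points are unused, which is impossible.

Let $L$ be the leg that is met first along $\gamma$, and let $z$ be its last vertex along $\gamma$. No vertex of the other leg comes before $z$, since its path to $v$ would cross $L$. Let $\sigma$ be the closed arc running clockwise from $v$ through $c$ to $z$. The only used points on $\sigma$ are $v,c,x_2,x_3$ and the vertices of $L$. So $\sigma$ contains at most $b_2+e+4$ free points.

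The arc $\sigma$ is longer than a half-circle. Otherwise the radius to the midpoint of the complementary arc would miss $\mathrm{CH}(\sigma)$, which contains the path from $z$ to $v$. This radius and the edge $p_1c$ form a curve whose endpoints alternate with $z$ and $v$. So the path would cross $p_1c$.

Thus $\sigma$ contains the closed half-circle running clockwise from $v$. As $v\in C_{180}\cup C_{220}$, this half-circle contains $C_{90}$ and at least $s$ points of $C_0\cup C_{180}$. Hence $\sigma$ contains at least
$$b_1+b_2+e+2-3s\;\ge\;b_2+e+5$$
free points, a contradiction. ∎

## 7. Conclusion

Two is the largest number of rooted trees that can always be embedded with prescribed roots and no extra points. For three trees, $n/6+O(1)$ extra points are necessary and sufficient in the worst case. By Lemma 3, the conjecture of Kaneko and Kano does hold when one of the prescribed points is extreme.

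Corollary 1 leaves an additive gap of four. What is the exact value of $f(n)$, and is there a counterexample with fewer than $25$ vertices? The large tree in our example is not a caterpillar, so one may ask whether three rooted caterpillars can always be embedded on $n$ points. Finally, how does the constant $7/6$ change when there are four or more trees?

## References

[1] S. Bespamyatnikh, D. Kirkpatrick, J. Snoeyink. Generalizing ham sandwich cuts to equitable subdivisions. *Discrete Comput. Geom.* 24 (2000), 605–622.

[2] P. Bose, M. McAllister, J. Snoeyink. Optimal algorithms to embed trees in a point set. *J. Graph Algorithms Appl.* 1(2) (1997), 1–15.

[3] T. Depian, J. Dorfer, B. Klemz, M. Pfretzschner, L. Schlipf. Point set embeddability with list constraints. arXiv:2607.24182 (2026).

[4] P. Gritzmann, B. Mohar, J. Pach, R. Pollack. Embedding a planar triangulation with vertices at specified points. *Amer. Math. Monthly* 98 (1991), 165–166.

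[5] Y. Ikebe, M. A. Perles, A. Tamura, S. Tokunaga. The rooted tree embedding problem into points in the plane. *Discrete Comput. Geom.* 11 (1994), 51–63.

[6] A. Kaneko, M. Kano. Straight-line embeddings of two rooted trees in the plane. *Discrete Comput. Geom.* 21 (1999), 603–613.

[7] A. Kaneko, M. Kano. Discrete geometry on red and blue points in the plane: a survey. In *Discrete and Computational Geometry: The Goodman–Pollack Festschrift*, Springer, 2003, 551–570.

[8] T. Mütze, M. Scheucher. On L-shaped point set embeddings of trees: first non-embeddable examples. *J. Graph Algorithms Appl.* 24(3) (2020), 343–369.

[9] J. Pach, J. Törőcsik. Layout of rooted trees. In *Planar Graphs*, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 9, AMS, 1993, 131–137.
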